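\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\SG}{\mathsf{\Sigma}_2}
\newcommand{\PI}{\mathsf{\Pi}_3}
\newcommand{\lh}{\underline{h}}
\newcommand{\uh}{\overline{h}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Entropies of coupled multiplicative integer systems]{The entropies and dimensions of coupled multiplicative integer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

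\begin{abstract}
A coupled system is the intersection of a multiplicative integer system, such as $\{x: x_kx_{2k}x_{3k}=0\}$, with an additive shift of finite type. Ban, Hu and Lin left open the computation of its entropy. We determine exactly which values occur. Fix any rule $x_kx_{\gamma_1k}\cdots x_{\gamma_dk}=0$ and let the additive shift range over the proper mixing binary shifts of finite type. Then the lower and upper entropies are precisely the pairs $\alpha\le\beta$ below the uncoupled entropy such that $\alpha$ is a $\mathsf{\Sigma}_2$ number and $\beta$ is a $\mathsf{\Pi}_3$ number. The Hausdorff and packing dimensions are characterized as well. In particular, the entropy need not exist, and when it exists it need not be the limit of any computable sequence. The proof shows that every effectively closed set can be simulated inside the fixed multiplicative system, at an arbitrarily small cost in entropy.
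\end{abstract}

\maketitle

\section{Introduction}

Multiplicative integer systems arose in the multifractal analysis of multiple ergodic averages \cite{FLM,FSW}. The basic problem is to find and compare their Minkowski and Hausdorff dimensions. Let $\Gamma=\{\gamma_1<\dots<\gamma_d\}$ be a nonempty set of integers greater than $1$, and put
\begin{equation}\label{eq:X0}
\X_\Gamma^0=\{x\in\{0,1\}^{\N} : x_kx_{\gamma_1k}\cdots x_{\gamma_dk}=0\text{ for all }k\ge1\}.
\end{equation}
Both dimensions of this set are known, by the work of Fan, Liao and Ma \cite{FLM}, Kenyon, Peres and Solomyak \cite{KPS}, Peres, Schmeling, Seuret and Solomyak \cite{PSSS}, and Ban, Hu and Lin \cite{BHL}. For extensions, see \cite{BHLai,BHLL}. These results rest on a splitting of the sites into independent lattices.

The splitting is lost in the \emph{coupled system}
\begin{equation}\label{eq:XL}
\X_\Gamma^\Lambda=\X_\Gamma^0\cap\Lambda,
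\end{equation}
where $\Lambda\subseteq\{0,1\}^\N$ is an additive shift of finite type (SFT). Ban, Hu and Lin \cite{BHL} called for effective methods for general multiplicative systems. They approximated the entropy of one-dimensional coupled systems ($d=1$) by counting patterns on finite lattices, asked whether it has an explicit form, and left the multi-dimensional system $\X_{2,3}^\Lambda$ unsolved. This paper characterizes the entropies and dimensions of the systems \eqref{eq:XL}, for every $\Gamma$.

Logarithms are to base $2$. Over any finite alphabet, two sequences whose longest common prefix has length $n$ are at distance $2^{-n}$. Let $\Num_n(X)$ be the number of words of length $n$ that begin a point of $X$. The lower and upper entropies
\begin{equation}
\lh(X)=\liminf_{n\to\infty}\frac{\log\Num_n(X)}n,\qquad \uh(X)=\limsup_{n\to\infty}\frac{\log\Num_n(X)}n
\end{equation}
are the lower and upper Minkowski dimensions of $X$. When they agree, the entropy $h(X)$ is said to exist. Write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension, and set $h_\Gamma=h(\X_\Gamma^0)$ and $\delta_\Gamma=\dim_H\X_\Gamma^0$. For instance, $h_{2,3}\approx0.944$ by \cite{BHL}.

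A system with six symbols shows what coupling can do. Each symbol is one of $\mathsf a_0,\mathsf a_1,\mathsf b$, together with a label ``even'' or ``odd''. The first two have colour $\mathsf a$ and the third has colour $\mathsf b$. The additive rule says that the labels alternate and that an even symbol has the colour of its right neighbour. The multiplicative rule says that $x_{2k}$ is even and differs in colour from $x_k$. Then the colour is constant on each row $[2^j,2^{j+1})$ and alternates from row to row. In each of the two possible colourings, the proportion of colour $\mathsf a$ in $[1,n]$ oscillates between $\frac13$ and $\frac23$, and the two proportions add up to $1$. Every site of colour $\mathsf a$ carries a free bit. Therefore
\begin{equation}
\dim_H=\tfrac13,\qquad \lh=\tfrac12,\qquad \uh=\tfrac23 .
\end{equation}
The two rules together recognize the rows and pass information from one row to the next. We develop this observation in three steps.

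\begin{enumerate}
\item[(I)] Run a Turing machine on the rows, in such a way that it reads the entire sequence.
\item[(II)] Carry out this computation with two symbols, the fixed rule \eqref{eq:X0} and a mixing SFT, using only a small proportion of the sites.
\item[(III)] Let the machine switch the remaining sites on and off, and compute the resulting dimensions.
\end{enumerate}

The answer is expressed in the arithmetical hierarchy of Zheng and Weihrauch \cite{ZW}. A family of real numbers $(t_i)$ is \emph{right-computable} if $t_i=\inf_k r(i,k)$ for a computable rational-valued function $r$. The class $\SG$ consists of the real numbers $\sup_it_i$, and the class $\PI$ consists of the real numbers $\inf_i\sup_jt_{ij}$, where the families are right-computable. Thus $\SG\subseteq\PI$. The \emph{left cut} of $t$ is the set $\{q\in\mathbb Q:q<t\}$.

\begin{theorem}\label{thm:main}
Fix $\Gamma$. Let $\Lambda$ range over the topologically mixing SFTs in $\{0,1\}^\N$ for which $X=\X_\Gamma^\Lambda$ is nonempty.
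\begin{enumerate}
\item[(a)] The pairs $(\lh(X),\uh(X))$ that occur are exactly $(h_\Gamma,h_\Gamma)$, which comes only from the full shift, and the pairs
\[
(\alpha,\beta)\in\SG\times\PI\quad\text{with}\quad 0\le\alpha\le\beta<h_\Gamma .
\]
\item[(b)] The values of $\dim_HX$ are exactly the numbers in $\SG\cap[0,\delta_\Gamma]$.
\item[(c)] The values of $\dim_PX$ are exactly the numbers in $[0,h_\Gamma]$ whose left cut is a $\Sigma^1_1$ set.
\item[(d)] If $\delta,\alpha\in\SG$, $\beta\in\PI$, $0\le\delta\le\alpha\le\beta<h_\Gamma$ and $\delta<\frac12$, then some $\Lambda$ gives $(\dim_HX,\lh(X),\uh(X))=(\delta,\alpha,\beta)$.
\end{enumerate}
For every $\varepsilon>0$, the same holds if only shifts with $h(\Lambda)>1-\varepsilon$ are admitted.
\end{theorem}

So the entropy of $\X_{2,3}^\Lambda$ need not exist. The values that it takes when it does exist form the set $\SG\cap[0,h_{2,3}]$. Every interval contains $\SG$ numbers that are not limits of computable sequences of rationals \cite{ZW}. Hence no computable scheme of approximation by finite lattices converges to the entropy of every coupled system for which it exists.

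For nearest-neighbour rules on arbitrary alphabets, the three quantities can be characterized jointly with no restriction.

\begin{theorem}\label{thm:matrices}
Fix $Q\ge2$. Let $A,B$ range over the pairs of primitive $0$--$1$ matrices of equal size for which
\[
X=\{x : A(x_k,x_{k+1})=B(x_k,x_{Qk})=1\text{ for all }k\ge1\}
\]
is nonempty. The triples $(\dim_HX,\lh(X),\uh(X))$ that occur are exactly the triples $(\delta,\alpha,\beta)\in\SG\times\SG\times\PI$ with $0\le\delta\le\alpha\le\beta$.
\end{theorem}

A set of sequences is \emph{effectively closed} if its complement is the union of a recursively enumerable family of cylinders. A program for the enumeration is called an \emph{index} of the set. Every coupled system is effectively closed. The following converse is a special case of Theorem \ref{thm:sim}, on which both theorems above depend.

\begin{theorem}\label{thm:univ}
For each $\Gamma$ there is an integer $L$ with the following property. For every effectively closed $K\subseteq\{0,1\}^\N$ there are a mixing SFT $\Lambda$, computable from an index of $K$, and a computable bijection $\Phi:K\to\X_\Gamma^\Lambda$ such that
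\[
2^{-2L}\dist(c,c')^L\le\dist(\Phi(c),\Phi(c'))\le\dist(c,c')^L .
\]
\end{theorem}

These results are counterparts of the characterizations of entropy by Lind \cite{Lind} for SFTs on $\mathbb Z$, and by Hochman and Meyerovitch \cite{HM} for SFTs on $\mathbb Z^d$. The entropies of the latter are the nonnegative right-computable numbers, a smaller class than the one found here. The idea of letting a machine regulate the density of free sites comes from \cite{HM}. Meyerovitch \cite{Mey} met the classes $\SG$ and $\PI$ as the lower and upper entropy dimensions of $\mathbb Z^d$ SFTs. Part (c) is in the spirit of the theorem of Mattila and Mauldin \cite{MM} that packing dimension is not a Borel function of a compact set.

Step (I) belongs to the theory of tilings of the hyperbolic plane, which Robinson \cite{Rob} used to run machines from a seed. Aubrun and Sablik \cite{AS} proved that row-constrained effective sets of colourings of the binary hyperbolic tiling are sofic. Our Lemma \ref{lem:lift} is a rooted, one-to-one version of their theorem and uses their dyadic encoding. The main new construction is step (II). There the alphabet and the multiplicative rule are prescribed, no seed may be imposed, and almost all of the entropy must be preserved.

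Section 2 carries out step (I) for one-dimensional coupled systems. Section 3 carries out step (II) for every $\Gamma$. Section 4 computes the entropies and dimensions.

\section{One-dimensional coupled systems}

Fix $Q\ge2$ and write $\N_0=\N\cup\{0\}$. For a finite alphabet $\B$, a finite set $\F$ of words over $\B$, and a relation $R\subseteq\B^2$, let
\begin{equation}
\begin{split}
Z(\F,R)=\{z\in\B^{\N_0} :\ &\text{no word of $\F$ occurs in $z$, and}\\
&(z_m,z_{Qm})\in R\text{ for all }m\ge0\}.
\end{split}
\end{equation}
The site $0$ is the only fixed point of $m\mapsto Qm$, and it will supply the seed.

\begin{definition}
Let $\A$ be a finite alphabet, $\star\in\B$ and $\pi:\B\setminus\{\star\}\to\A$. A set $Z\subseteq\B^{\N_0}$ is a \emph{lift} of $K\subseteq\A^\N$ if $Z=\{z(c):c\in K\}$, where $z(c)_0=\star$ and, for $m\ge1$, the symbol $z(c)_m$ is computable from $c_1,\dots,c_m$ and satisfies $\pi(z(c)_m)=c_m$.
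\end{definition}

\begin{lemma}\label{lem:lift}
Every effectively closed $K\subseteq\A^\N$ has a lift of the form $Z(\F,R)$.
\end{lemma}

\begin{proof}
For $j\ge0$, \emph{row} $j$ is the set of integers in $[Q^j,Q^{j+1})$. The parent of $n\ge1$ is $\lfloor n/Q\rfloor$. Given $c\in\A^\N$, we define three layers on $\N$, row by row. The sign $\square$ denotes a blank.

\emph{Memory.} Put $y_n=\square$ on row $0$. For $m\ge1$ put $y_{Qm}=y_m$ and $y_{Qm+1}=c_m$, and let the other children of $m$ have blank memory. Thus $c_m$ is stored along the ray $\{Q^i(Qm+1):i\ge0\}$.

\emph{Marks.} Row $0$ has no marks, and $u_0=\square$. If row $j$ has no marks, put $u_{j+1}=\square$ and mark $Qm$ for every $m$ in row $j$. Otherwise let $m^*$ be the leftmost marked site of row $j$, put $u_{j+1}=y_{m^*}$, and mark $Qm$ for every marked $m\ne m^*$ in row $j$. No other sites are marked.

The marks do not depend on $c$. Hence $u_j=c_{\rho(j)}$ for a fixed computable function $\rho:\N_0\to\N_0$, with the convention $c_0=\square$. The number of marks drops by one per row until it reaches zero. So infinitely many rows have no marks, and every ray is eventually marked and then read. Therefore every $m\ge1$ is a value of $\rho$.

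\emph{Tape.} Take a deterministic Turing machine with a one-sided tape, which starts at cell $0$ on the infinite input $u_0u_1\cdots$ and halts if and only if $c\notin K$. Such a machine exists: it recovers $c$ by means of $\rho$ while enumerating the complement of $K$. At time $j$ the head is in one of the cells $0,\dots,j$. For $0\le i\le j$, write the content of cell $i$ at time $j$ at the site $Q^{j+1}-Q^{j-i}$ of row $j$, together with the state of the machine if the head is there. All other sites have an empty tape field. The cells appear from left to right, and a cell at site $m$ passes to site $Qm$. The last site of row $j+1$ receives the new cell, which contains $u_{j+1}$.

We now make these definitions local. Let $s_n$ consist of the parity of the row of $n$, and the memory, mark and tape field of $n$. Add two signals. The signal $\lambda_n$ records the memory of the leftmost marked site, and the nearest nonempty tape field, among the sites strictly to the left of $n$ in its row. The signal $\varrho_n$ records whether there is a marked site, and the nearest nonempty tape field, among the sites strictly to the right of $n$ in its row. An entry is void if there is no such site. Within a row, $\lambda_{n+1}$ is a function of $(\lambda_n,s_n)$, and $\varrho_n$ is a function of $(\varrho_{n+1},s_{n+1})$.

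Define the \emph{record} of $n\ge1$ to be $v_n=(c_n,s_n,\lambda_n,\varrho_n)$, and put $v_0=\star$. The last site of a row is recognized as the tape cell with no tape cell to its right, and its record determines the next letter of $u$. It follows that
\begin{equation}\label{eq:f}
s_n=f(v_{\lfloor n/Q\rfloor},\,n\bmod Q)\qquad(n\ge1)
\end{equation}
for a fixed function $f$. Extend $f$ to all formal records, keeping the property that it reverses the parity of a record.

Let $\B$ consist of $\star$, regarded as the triple $(\star,\star,0)$, and of the triples $(v,p,r)$ such that $v=(a,s,\lambda,\varrho)$ is a formal record without the halting state, $p$ is a formal record or $\star$, $0\le r<Q$, and $s=f(p,r)$. Put $\pi(v,p,r)=a$. Let $R$ consist of $(\star,\star)$ and of all pairs $((v,p,r),(v',v,0))$ of symbols other than $\star$. Let $\F$ forbid the two-letter word $(v,p,r)(v',p',r')$ unless all of the following hold:
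\begin{itemize}
\item $v'\ne\star$, $r'\equiv r+1\pmod Q$, and $p'=p$ when $r'\ne0$;
\item if $v\ne\star$ and $v,v'$ have the same parity, then the two recursions for the signals hold;
\item in the other cases the left signal of $v'$ is void, and so is the right signal of $v$ when $v\neq\star$.
\end{itemize}

For $c\in K$, the sequence $z(c)_n=(v_n,v_{\lfloor n/Q\rfloor},n\bmod Q)$ lies in $Z(\F,R)$. Its $n$th symbol is computed from $c_n$ and the letters of $c$ in earlier rows.

Conversely, let $z\in Z(\F,R)$. Then $(z_0,z_0)\in R$. No symbol $(v,v,0)\ne\star$ exists, because $f$ reverses parity, so $z_0=\star$. By induction, the third entry of $z_n$ is $n\bmod Q$ and its second entry is the first entry of its parent. Hence \eqref{eq:f} holds and the parities are those of the rows. Put $c_n=\pi(z_n)$. Induction on the rows now shows that the layers and signals are those defined by $c$. The halting state never appears, so $c\in K$ and $z=z(c)$.
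\end{proof}

Later we must fix the relation $R$ before choosing $K$. The next proposition allows this.

\begin{proposition}\label{prop:uniform}
Given $Q$ and $\A$, there are $\B$, $\star$, $\pi$ and $R$ such that every effectively closed $K\subseteq\A^\N$ has a lift $Z(\F,R)$, with $\F$ computable from an index of $K$.
\end{proposition}

\begin{proof}
Let $K^{(e)}$ be the effectively closed set with index $e\in\N_0$. The set
\[
\bigl(\A^\N\times\{1^\infty\}\bigr)\cup\bigcup_{e\ge0}\bigl(K^{(e)}\times\{1^e0^\infty\}\bigr)\subseteq(\A\times\{0,1\})^\N
\]
is effectively closed. Apply Lemma \ref{lem:lift} to it. To obtain a lift of $K^{(e)}$, forbid in addition every word $\star b_1\cdots b_{e+1}$ whose second track is not $1^e0$, and let $\pi$ retain only the first track.
\end{proof}

\section{Multi-dimensional coupled systems}

Fix $\Gamma$, and write $\gamma_0=1$, $Q=\gamma_1$ and $G=\gamma_d$. The case $d=1$ is included. For $U\subseteq\N$ let
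\[
Y(U)=\{y\in\X_\Gamma^0 : y_n=0\text{ for all }n\notin U\}.
\]
We cut $\N$ into blocks $(mL,(m+1)L]$, $m\ge0$. Block $m$ will represent the symbol $z_m$ of Section 2, and most of its sites will be available for a point of some $Y(U)$. An SFT cannot tell where a sequence begins, so the multiplicative rule must force the blocks into position.

Fix $\A$ and $0<\varepsilon<1$, and take $\B$, $R$ and $\pi$ from Proposition \ref{prop:uniform}. Add to $\B$ a symbol $\dagger$ that occurs in no pair of $R$ and in no word of any $\F$. This does not change the sets $Z(\F,R)$.

Choose an integer $s>\max\{4(d+1),4/\varepsilon\}$. Choose integers $p_b$, indexed by $b\in\B\cup\{\diamond\}$ with $\diamond$ a new index, so that the least exceeds $2Gs$ and each of the others exceeds $G^2$ times its predecessor. Put
\[
M=\{s+1,\dots,2s\},\qquad C=M\cup\{\gamma_jp_b : 0\le j\le d,\ b\in\B\cup\{\diamond\}\},
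\]
and $W=1+\max C$. The points of $C\setminus M$ are isolated in $C$. Moreover,
\begin{equation}\label{eq:wires}
\text{if $\gamma_jr\in C$ for all $0\le j\le d$, then $r=p_b$ for some $b$.}
\end{equation}
Indeed, if $r\in M$ then $2s<Qr\le2Gs$, so $Qr\notin C$. If $r=\gamma_ip_b$ with $i\ge1$, then $Gp_b<Gr\le G^2p_b$, so $Gr\notin C$.

Let $L>GW$ be a large prime, and identify the residues modulo $L$ with $1,\dots,L$. Call residues $r,r'$ \emph{linked} if $\gamma_ir\equiv\gamma_jr'$ for some $0\le i,j\le d$. Each residue is linked to at most $(d+1)^2$ residues, including itself. Let $V$ be the set of $r$ with $W<r<L$ that are not divisible by $s$ and are not linked to any element of $C$. Then $|V|\ge(1-1/s)L-O(1)$ as $L\to\infty$.

\begin{lemma}\label{lem:phase}
Let $0<\eta<1$. For every sufficiently large prime $L$ there is a set $O\subseteq V$ with $|O|\le2\eta L$ such that, modulo $L$,
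\begin{enumerate}
\item[(i)] $O\cap QO=\emptyset$;
\item[(ii)] for every $\phi\not\equiv0$ there is a $k$ with $\gamma_jk-\phi\in O$ for all $0\le j\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O'$ contain each residue independently with probability $\eta$, and put
\[
O=\{r\in O'\cap V : Qr\notin O'\}.
\]
Then (i) holds, and $|O|\le2\eta L$ with probability at least $\frac12$.

Fix $\phi\not\equiv0$. The $2d+2$ affine maps
\[
k\mapsto\gamma_jk-\phi,\qquad k\mapsto Q(\gamma_jk-\phi)\qquad(0\le j\le d)
\]
are bijections modulo $L$. They are distinct: within a family the slopes differ, and between the two families the constant terms differ. So their values are distinct for all but $O(1)$ residues $k$. The first $d+1$ values lie in $V$ for all but $(d+1)L/s+O(1)$ residues $k$. Thus at least $L/2$ residues $k$ have both properties.

Each $k$ shares a value with at most $(2d+2)^2$ residues $k'$. We can therefore select at least $L/(2(2d+2)^2)$ of these residues with pairwise disjoint sets of values. Independently of the others, each of them satisfies (ii) with probability $(\eta(1-\eta))^{d+1}$. The probability that (ii) fails for $\phi$ is thus exponentially small in $L$, uniformly in $\phi$. A union bound over $\phi$ completes the proof.
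\end{proof}

Take $\eta=\varepsilon/(8(d+1)^2)$, and let $D$ be the set of elements of $V$ that are not linked to any element of $O$. For large $L$,
\begin{equation}\label{eq:D}
|D|>(1-\varepsilon)L .
\end{equation}
No element of one of the sets $C,O,D$ is linked to an element of another.

For $b\in\B$, let $w_b\in\{0,1\}^L$ have ones at exactly the following sites:
\begin{itemize}
\item the sites of $M$ and $O$, and the sites $\gamma_jp_\diamond$ with $0\le j<d$;
\item the site $p_b$;
\item the sites $Qp_{b'}$ with $b'\in\B$ and $(b',b)\notin R$;
\item the sites $\gamma_jp_{b'}$ with $b'\in\B$ and $2\le j\le d$.
\end{itemize}

Now let a finite set $\F$ of words and sets $D_b\subseteq D$, $b\in\B$, be given.

\begin{definition}
A \emph{block of type $b$} is a word that agrees with $w_b$ outside $D_b$. A \emph{bridge} is a maximal run of ones of length at least $T=G^3L$, possibly infinite. Let $\widetilde\Lambda\subseteq\{0,1\}^{\mathbb Z}$ consist of the sequences that can be cut into blocks and bridges so that the types of consecutive blocks never spell a word of $\F$. Let $\Lambda$ be the set of restrictions of these sequences to $\N$.
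\end{definition}

The bridges make $\Lambda$ mixing, but they will never appear in the coupled system.

\begin{lemma}\label{lem:sft}
$\Lambda$ is a mixing SFT, computable from $\F$ and the sets $D_b$.
\end{lemma}

\begin{proof}
A block begins and ends with $0$, and its type can be read from the sites $p_b$. Its only run of ones of length at least $s$ is $M$, since $V$ contains no multiple of $s$. So in a point of $\widetilde\Lambda$, the maximal runs longer than $s$ are the bridges, and each maximal run of length $s$ locates one block. Consequently, a sequence lies in $\widetilde\Lambda$ if and only if
\begin{itemize}
\item no maximal run of ones has length strictly between $s$ and $T$;
\item the words of length $L$ located by the maximal runs of length $s$ are blocks, are disjoint, and cover all sites outside the bridges;
\item the types of consecutive blocks avoid $\F$.
\end{itemize}
These are conditions on windows of a computable bounded length. Hence $\widetilde\Lambda$ is an SFT, and $\Lambda$ is the one-sided SFT with the same language.

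Any word of this language can be extended, by completing the blocks that it meets and adding ones, to a word of the language that begins and ends with $1^T$. Two words of that kind can be joined by any number of ones. So $\Lambda$ is mixing.
\end{proof}

\begin{lemma}\label{lem:rigid}
Every $x\in\X_\Gamma^\Lambda$ is a concatenation of blocks, the first of which starts at site $1$.
\end{lemma}

\begin{proof}
Extend $x$ to a point of $\widetilde\Lambda$. Let $n$ be the least site $n\ge2$ at which a bridge starts, with $n=\infty$ if there is none. No bridge contains both $1$ and $G$, by the rule \eqref{eq:X0} at $k=1$. So the sites in $[G,n)$ are covered by consecutive blocks. If $n<\infty$, the rule at $k=n$ gives $Gn\ge n+T$, and hence
\begin{equation}\label{eq:n}
n>G^2L\ge2GL .
\end{equation}

These consecutive blocks start at sites congruent to $\phi+1$ modulo $L$, for some $\phi$. Thus $x_i=1$ whenever $G\le i<n$ and $i-\phi\in O$ modulo $L$. Suppose that $\phi\not\equiv0$, and take $k\in(L,2L]$ as in Lemma \ref{lem:phase}(ii). All the sites $\gamma_jk$ lie in $[G,n)$, so they all carry ones. This contradicts \eqref{eq:X0}. Hence $\phi\equiv0$, and the block that contains site $G$ starts at site $1$.

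Suppose finally that $n<\infty$. Let $k$ be the least integer with $k\equiv p_\diamond\pmod L$ and $Gk\ge n$. Then $Gk<n+GL\le n+T$, so $Gk$ lies in the bridge and $x_{Gk}=1$. For $0\le j<d$, inequality \eqref{eq:n} gives
\[
G\le\gamma_jk<(1-1/G)(n+GL)<n .
\]
So $\gamma_jk$ is the site $\gamma_jp_\diamond$ of a block, and $x_{\gamma_jk}=1$. This again contradicts \eqref{eq:X0}.
\end{proof}

\begin{theorem}\label{thm:sim}
Given $\Gamma$, $\A$ and $0<\varepsilon<1$, for every sufficiently large prime $L$ there is a set $D\subseteq\{1,\dots,L\}$ with $|D|>(1-\varepsilon)L$ and with the following property. Let $K\subseteq\A^\N$ be effectively closed, and let $D_a\subseteq D$ for $a\in\A$. Then there is a mixing SFT $\Lambda$ with $h(\Lambda)>1-\varepsilon$, computable from an index of $K$ and the sets $D_a$, such that $\X_\Gamma^\Lambda$ equals
\begin{equation}\label{eq:XK}
X(K)=\Bigl\{\Phi(c)+y : c\in K,\ y\in Y\Bigl(\bigcup_{m\ge1}(mL+D_{c_m})\Bigr)\Bigr\}.
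\end{equation}
Here $\Phi:K\to\{0,1\}^\N$ is computable, and $\Phi(c)$ vanishes on $D+L\N_0$. The sequences $\Phi(c)$ and $\Phi(c')$ agree on the first $(m+1)L$ sites if and only if $c$ and $c'$ agree on the first $m$ sites.
\end{theorem}

\begin{proof}
Take $\F$ from Proposition \ref{prop:uniform}. Put $D_\star=\emptyset$, $D_\dagger=D$, and $D_b=D_{\pi(b)}$ for the other symbols $b$. Let $\Lambda$ be the shift of Lemma \ref{lem:sft}. Blocks of type $\dagger$ can be concatenated freely, so $h(\Lambda)>1-\varepsilon$ by \eqref{eq:D}.

By Lemma \ref{lem:rigid}, every point of $\X_\Gamma^\Lambda$ has the form
\[
x=w_{z_0}w_{z_1}w_{z_2}\cdots+y,
\]
where $z$ avoids $\F$ and $y$ is supported on $\bigcup_{m\ge0}(mL+D_{z_m})$. Every such $x$ lies in $\Lambda$, since it can be preceded by an infinite bridge. We determine when it violates \eqref{eq:X0}.

Suppose that $x_{\gamma_jk}=1$ for all $0\le j\le d$. The residues of these sites are pairwise linked, so they all lie in the same one of the sets $C,O,D$. Lemma \ref{lem:phase}(i) excludes $O$. A violation in $D$ occurs exactly when $y\notin\X_\Gamma^0$.

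In the remaining case, write $k=mL+r$ with $m\ge0$ and $r\in C$. Since $Gr<L$, \eqref{eq:wires} gives $r=p_b$ for some $b$, and $\gamma_jk$ is the site $\gamma_jp_b$ of block $\gamma_jm$. The index $b$ is not $\diamond$, because site $Gp_\diamond$ of every block carries $0$. By the definition of the words $w_b$, all $d+1$ sites carry ones exactly when $z_m=b$ and $(b,z_{Qm})\notin R$.

Therefore $x\in\X_\Gamma^0$ if and only if $y\in\X_\Gamma^0$ and $z\in Z(\F,R)$. Since $Z(\F,R)$ is a lift of $K$, the theorem holds with $\Phi(c)=w_{z(c)_0}w_{z(c)_1}\cdots$.
\end{proof}

Theorem \ref{thm:univ} is the case $\A=\{0,1\}$, $D_0=D_1=\emptyset$.

\section{Entropy and dimensions}

We first find the restrictions on the possible values. Those in Lemma \ref{lem:nec} are of a standard kind; compare \cite{Mey,MM}. Recall that $\dim_PX$ is the infimum of $\sup_i\uh(X_i)$ over all countable covers $(X_i)$ of $X$.

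\begin{lemma}\label{lem:nec}
Let $X$ be nonempty and effectively closed. Then $\dim_HX$ and $\lh(X)$ lie in $\SG$, $\uh(X)$ lies in $\PI$, and the left cut of $\dim_PX$ is $\Sigma_1^1$.
\end{lemma}

\begin{proof}
By compactness, one can enumerate the cylinders disjoint from $X$, and also the finite families of cylinders that cover $X$. So the numbers $a_n=\frac1n\log\Num_n(X)$ form a right-computable family. Now use $\lh(X)=\sup_N\inf_{n\ge N}a_n$ and $\uh(X)=\inf_N\sup_{n\ge N}a_n$.

Let $t_j$ be the infimum of the rationals $q>0$ for which $X$ has a finite cover by cylinders $[w]$ with $|w|\ge j$ and $\sum2^{-q|w|}<1$. This family is right-computable, and $\dim_HX=\sup_jt_j$.

Finally, $q<\dim_PX$ if and only if there are a rational $q'>q$ and a nonempty closed $F\subseteq X$ such that
\begin{equation}\label{eq:baire}
\uh(F\cap[w])\ge q'\quad\text{whenever $[w]$ meets $F$}.
\end{equation}
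Indeed, \eqref{eq:baire} implies $\dim_PF\ge q'$ by Baire's theorem. Conversely, if $q<q'<\dim_PX$, obtain $F$ by deleting from $X$ all cylinders in which it has packing dimension at most $q'$. The conditions on $F$ are arithmetical in its set of prefixes, so the left cut is $\Sigma^1_1$.
\end{proof}

Let $P$ be the product of the primes not exceeding $G+1$. Let $S=\{q_1<q_2<\cdots\}$ be the semigroup generated by these primes, with $q_1=1$, and let $\mathcal I$ be the set of positive integers prime to $P$. The lattices $iS$, $i\in\mathcal I$, partition $\N$, and each constraint in \eqref{eq:X0} involves only one of them. Replacing ones by zeros preserves $\X_\Gamma^0$. In particular, every word that violates no constraint is a prefix of a point of $\X_\Gamma^0$.

\begin{lemma}\label{lem:gap}
If $\Lambda$ is not the full shift, then $\uh(\X_\Gamma^\Lambda)<h_\Gamma$.
\end{lemma}

\begin{proof}
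Let $w$ be a word of length $\ell$ that does not occur in $\Lambda$. Choose a prefix of length $n$ of $\X_\Gamma^0$ uniformly at random. Its restrictions to the different lattices $iS$ are independent and uniform.

Consider the windows $\{m+1,\dots,m+\ell\}$ with $P^\ell\mid m$ and $(1-\frac1{2\ell})n\le m\le n-\ell$. They are disjoint, and for large $n$ there are at least $\kappa n$ of them, where $\kappa>0$ is a constant. The $S$-part of a site $m+r$ in a window equals that of $r$, so it is at most $\ell$. Two distinct window sites in the same lattice would therefore have ratio at least $1+1/\ell$. This is impossible in the given range, so all window sites lie in different lattices.

Each of these lattices $iS$ has $i\ge n/(2\ell)$, so it has at most $2\ell$ sites in $[1,n]$. Thus each window site takes either value with probability at least $2^{-2\ell}$, independently of the others. It follows that
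\[
\Num_n(\X_\Gamma^\Lambda)\le(1-2^{-2\ell^2})^{\kappa n}\,\Num_n(\X_\Gamma^0).\qedhere
\]
\end{proof}

Next we treat the free sites in \eqref{eq:XK}. We use the following result of \cite[Theorems 2.1 and 2.2(i)]{PSSS}. Let $\Omega$ be a nonempty closed set of sequences on $N$ symbols, indexed by $S$, and let
\[
X_\Omega=\{\xi:(\xi_{iq})_{q\in S}\in\Omega\text{ for all }i\in\mathcal I\}.
\]
For the metric $N^{-n}$, the Minkowski dimension of $X_\Omega$ exists, and
\begin{equation}\label{eq:psss}
\dim_MX_\Omega=\sum_{k\ge1}\omega_k\frac{\log\Num_k(\Omega)}{\log N},\qquad
\dim_HX_\Omega=\sup_\mu\sum_{k\ge1}\omega_k\frac{H_k(\mu)}{\log N}.
\end{equation}
Here $\mu$ ranges over the probability measures on $\Omega$, $H_k(\mu)$ is the Shannon entropy of the first $k$ coordinates, and $\omega_k=(q_k^{-1}-q_{k+1}^{-1})\prod_{p\mid P}(1-1/p)$. Note that $\sum_kk\omega_k=1$.

\begin{lemma}\label{lem:zones}
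Let $L>G+1$ be prime. For every $E\subseteq\{1,\dots,L\}$, the numbers
\[
h(E)=h(Y(E+L\N_0)),\qquad\delta(E)=\dim_HY(E+L\N_0)
\]
exist and are computable. In particular, $h_\Gamma$ and $\delta_\Gamma$ are computable. Adding one residue to $E$ increases each of $h(E)$ and $\delta(E)$ by an amount in $[0,1/L]$.
\end{lemma}

\begin{proof}
For $0\le r<L$, let $\Omega_r\subseteq\{0,1\}^S$ consist of the sequences that obey the rule \eqref{eq:X0} on $S$ and vanish at every $q$ with $Prq\notin E$ modulo $L$. Regard $\Omega=\prod_r\Omega_r$ as a set of sequences on the alphabet $\{0,1\}^L$. The map $(i,r)\mapsto Li+Pr$ is an injection from $\mathcal I\times\{0,\dots,L-1\}$ to $\mathcal I$, and it misses only finitely many elements. Hence the formula
\[
\xi_{iq}(r)=x_{(Li+Pr)q}
\]
defines a map $x\mapsto\xi$ from $Y(E+L\N_0)$ onto $X_\Omega$.

Let $J_n$ be the set of sites of $x$ read by $\xi_1,\dots,\xi_n$. For each $q\in S$, the sets $J_n$ and $[1,Ln]$ differ in a bounded number of sites with $S$-part $q$, and neither has such a site if $q>Ln$. So $|J_n\triangle[1,Ln]|=o(n)$. The image of a cylinder of length $Ln$ is therefore covered by $2^{o(n)}$ cylinders of length $n$. Likewise, the preimage of a cylinder of length $n$ is covered by $2^{o(n)}$ cylinders of length $Ln$. Both kinds of cylinder have diameter $2^{-Ln}$. So $h(E)$ and $\delta(E)$ are given by \eqref{eq:psss} with $N=2^L$.

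The prefixes of $\Omega$ are decidable. Truncating either series after $j$ terms causes an error of at most $1-\sum_{k\le j}k\omega_k$. The truncated supremum is the maximum of a computable continuous function on a simplex. Hence both numbers are computable.

For the last assertion, a point of the larger set is a point of the smaller set plus a sequence supported on one residue class. Each cylinder of length $n$ in a cover of the smaller set thus gives at most $2^{n/L+1}$ cylinders in a cover of the larger.
\end{proof}

The following descriptions of $\SG$ and $\PI$ are known \cite{ZW,Mey}. We include a proof.

\begin{lemma}\label{lem:approx}
Let $t\in[0,1]$. If $t\in\SG$, then $t$ is the limit of a nondecreasing right-computable sequence in $[0,1]$. If $t\in\PI$, then $t$ is the upper limit of a right-computable sequence in $[0,1]$.
\end{lemma}

\begin{proof}
Truncate the defining families to $[0,1]$. The first assertion follows by taking running maxima.

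For the second, assume $t>0$, write $t=\inf_i\sup_jt_{ij}$, and put $s_i=\min_{i'\le i}\sup_jt_{i'j}$. Let $\mathcal W$ be the set of pairs $w=(i,q)$ with $q\in2^{-i}\mathbb Z$ and $0\le q<s_i$. It is a $\Sigma^0_2$ set, so $\mathcal W=\{w:\exists j\,\forall k\ \psi(w,j,k)\}$ with $\psi$ decidable. Call a tuple $(w,j,k_0,\dots,k_{j-1})$ \emph{correct} if $\psi(w,j,k)$ holds for all $k$, and if for each $j'<j$ the number $k_{j'}$ is the least $k$ for which $\psi(w,j',k)$ fails. The incorrect tuples can be enumerated. Each $w\in\mathcal W$ has exactly one correct tuple, and other pairs have none.

List all tuples without repetition. Let $t_n$ be the entry $q$ of the $n$th tuple if that tuple is correct, and $0$ otherwise. This sequence is right-computable. Each $i$ contributes finitely many correct tuples. All of them have $q<s_i$, and one has $q\ge s_i-2^{-i}$. Since $s_i\to t$, we get $\limsup t_n=t$.
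\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The restrictions follow from Lemmas \ref{lem:nec} and \ref{lem:gap}. The full shift gives the top values in (a) and (b). It also gives $\dim_P=h_\Gamma$, by \eqref{eq:baire}: a prefix of length $n$ of $\X_\Gamma^0$ can be combined with any point of $\X_\Gamma^0$ supported beyond $Gn$. It remains to realize the smaller values.

Apply Theorem \ref{thm:sim} with $\A=\{0\}\cup(\{1,2,3\}\times\{0,1\})$. By Lemma \ref{lem:zones},
\[
h(D)>h_\Gamma-\varepsilon,\qquad\delta(D)>\delta_\Gamma-\varepsilon .
\]
Take $\varepsilon$ so small that the prescribed entropies and packing dimension are below $h(D)$, and the prescribed Hausdorff dimension is below $\delta(D)$. We will choose sets $E_1,E_2,E_3\subseteq D$ and put $D_0=\emptyset$ and $D_{(i,v)}=E_i$.

Remove the residues of $D$ one at a time. By Lemma \ref{lem:zones}, every $\kappa\in[0,h(D)]$ can be written as
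\begin{equation}\label{eq:split}
\kappa=h(E)+t/L,\qquad E\subseteq D,\quad t\in[0,1],
\end{equation}
with $t>0$ if $\kappa>0$. The same holds with $\delta(E)$ in place of $h(E)$. Since $h(E)$ and $\delta(E)$ are computable, $t$ inherits from $\kappa$ the property of lying in $\SG$, of lying in $\PI$, or of having a $\Sigma_1^1$ left cut.

Let $\theta_m$ be the fractional part of $m\sqrt2$. For $2\le N<N'\le\infty$ and $t\in[0,1]$, let $K_i(N,N',t)$ consist of the sequences $c$ such that
\begin{itemize}
\item $c_m=0$ for $m\notin(N,N']$;
\item $c_m=(i,v_m)$ for $m\in(N,N']$, where $v_m=0$ whenever $\theta_m>t$.
\end{itemize}
We call $X(K_i(N,N',t))$ a \emph{piece}. It is finite when $N'<\infty$. Let $\ell_m$ be the logarithm of its number of prefixes of length $(m+1)L$. The sequence $(\theta_m)$ is equidistributed, and setting one site to zero at most halves the number of prefixes of a set $Y(U)$. Hence
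\begin{align}
\ell_m&\le(Lh(E_i)+t)m+o(m)&&\text{for all }m,\label{eq:up}\\
\ell_m&\ge(Lh(E_i)+t)m-(L+1)(N+1)-o(m)&&\text{for }N\le m\le N',\label{eq:low}
\end{align}
where the terms $o(m)$ are uniform in $N$, $N'$ and $t$.

In Steps 1--3 we take unions of pieces with distinct values of $N$ and with right-computable parameters $t$, together with the point $c=0^\infty$. The resulting set of sequences $c$ is effectively closed, because the first nonzero letter reveals $N$ and the condition $\theta_m>t$ is recursively enumerable. Only the pieces with $N<m$ contribute new prefixes of length $(m+1)L$. So the logarithmic count for the union is the largest $\ell_m$, up to $O(\log m)$.

\smallskip
\emph{Step 1: Hausdorff dimension $\delta$.} Write $\delta=\delta(E_1)+t/L$, take $t_N\uparrow t$ from Lemma \ref{lem:approx}, and put
\[
K_1=\{0^\infty\}\cup\bigcup_{N\ge2}K_1(N,\infty,t_N).
\]
The $N$th piece is isometric to the product, with the maximum metric, of $\Phi(K_1(N,\infty,t_N))$ and $Y(U)$. Here $U$ is $E_1+L\N_0$ with finitely many sites removed. The first factor has Hausdorff and Minkowski dimension $t_N/L$, as its uniform measure shows. The second has Hausdorff dimension $\delta(E_1)$. The product inequalities for compact metric spaces \cite{How},
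\begin{equation}\label{eq:prod}
\dim_HF+\dim_HF'\le\dim_H(F\times F')\le\dim_HF+\overline{\dim}_MF',
\end{equation}
show that the piece has Hausdorff dimension $\delta(E_1)+t_N/L$. Therefore $\dim_HX(K_1)=\delta$, which proves (b). By \eqref{eq:up} we also have
\begin{equation}\label{eq:K1}
\uh(X(K_1))\le\delta+h(E_1)-\delta(E_1).
\end{equation}

\smallskip
\emph{Step 2: entropy $\alpha$.} Write $\alpha=h(E_2)+t/L$, take $t_N\uparrow t$, and put
\[
K_2=\{0^\infty\}\cup\bigcup_{N\ge2}K_2(N,N^2,t_N).
\]
The set $X(K_2)$ is countable. By \eqref{eq:up}, and by \eqref{eq:low} with $N=\lceil\sqrt m\,\rceil$, its entropy exists and equals $\alpha$.

\smallskip
\emph{Step 3: upper entropy $\beta$.} Write $\beta=h(E_3)+t/L$, take a right-computable sequence with $\limsup t_n=t$, let $N_n=2^{4^n}$, and put
\[
K_3=\{0^\infty\}\cup\bigcup_{n\ge1}K_3(N_n,N_n^2,t_n).
\]
The set $X(K_3)$ is countable. Any finitely many pieces form a finite set, so \eqref{eq:up} gives $\uh(X(K_3))\le\beta$. Equality follows from \eqref{eq:low} at $m=N_n^2$. At $m=N_{n+1}=N_n^4$ the logarithmic count is $O(N_n^2)=o(m)$. Hence $\lh(X(K_3))=0$.

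If $\alpha\le\beta$, then $X(K_2\cup K_3)$ has lower entropy $\alpha$ and upper entropy $\beta$. This proves (a).

\smallskip
\emph{Step 4: all three together.} Let $\delta<\frac12$. Multiplication by $Q$ splits the nonzero residues modulo $L$ into cycles of length at least $\log_QL$. Taking alternate elements of each cycle gives a set $F$ with $F\cap QF=\emptyset$ and $|F|=(\frac12-o(1))L$. For $E\subseteq F$ the rule \eqref{eq:X0} imposes no condition on $E+L\N_0$, so $h(E)=\delta(E)=|E|/L$. If $\varepsilon$ is small and $L$ is large, then $|F\cap D|>\delta L$, and Step 1 can be carried out with $E_1\subseteq F\cap D$. Then \eqref{eq:K1} gives $\uh(X(K_1))\le\delta\le\alpha$. The set $X(K_1\cup K_2\cup K_3)$ therefore proves (d). Note that it is a countable union of sets of upper entropy at most $\delta$.

\smallskip
\emph{Step 5: packing dimension $\kappa$.} The value $0$ comes from $K=\{0^\infty\}$. For $\kappa>0$, write $\kappa=h(E_3)+t/L$ with $t\in(0,1]$. By Kleene's normal form for $\Sigma^1_1$ sets \cite[Chapter 16]{Rog}, there is a computable family of trees $T_q$ of finite integer sequences, indexed by the rationals $q\in[0,1]$, such that $T_q$ has an infinite branch if and only if $q<t$. Fix a computable injection $(q,\sigma)\mapsto n(q,\sigma)\in\N$ that has decidable range and increases when the finite sequence $\sigma$ is extended.

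Let $\sigma$ be a node or an infinite branch of $T_q$. Define $K(q,\sigma)$ by the two conditions used for $K_3(N,N',q)$, with $(N,N']$ replaced by the union of the intervals $(N_n,N_n^2]$. Here $n=n(q,\sigma')$ and $\sigma'$ runs over the nonempty finite initial segments of $\sigma$. Let $K$ be the union of all these sets and $\{0^\infty\}$. The intervals used by a sequence reveal $q$ and the successive nodes. So $K$ is closed, and its prefixes are decidable.

Nodes contribute only countably many points to $X(K)$. For fixed $q$, the points coming from $T_q$ have upper entropy at most $h(E_3)+q/L$. This follows as in \eqref{eq:up}, since only $O(\log\log m)$ of the intervals meet $[1,m]$. Infinite branches exist only for $q<t$, so $\dim_PX(K)\le\kappa$.

If $\sigma$ is an infinite branch of $T_q$, then every prefix of the closed set $X(K(q,\sigma))$ can be continued by an arbitrary admissible pattern on any sufficiently late interval of $\sigma$. By \eqref{eq:low}, this set satisfies \eqref{eq:baire} with the lower bound $h(E_3)+q/L$. Letting $q\uparrow t$ gives $\dim_PX(K)=\kappa$, which proves (c).

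All the shifts constructed have entropy greater than $1-\varepsilon$, and $\varepsilon$ may be taken arbitrarily small. The proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrices}]
The conditions are necessary by Lemma \ref{lem:nec} and the inequalities $\dim_H\le\lh\le\uh$.

Conversely, let $\Gamma=\{Q\}$. Every sequence supported off $Q\N$ lies in $\X_\Gamma^0$, so $h_\Gamma\ge\frac12$. Choose $n$ with $\beta/n<\frac12$, and let $X=\X_\Gamma^\Lambda$ be the system of Step 4 for the triple $(\delta/n,\alpha/n,\beta/n)$. The Cartesian power $X^n$, on the alphabet $\{0,1\}^n$, has entropies $\alpha$ and $\beta$. Its Hausdorff dimension is at least $\delta$ by \eqref{eq:prod}. It is at most $\delta$, since $X^n$ is a countable union of sets of upper entropy at most $\delta$.

Recode the mixing SFT $\Lambda^n$ by overlapping words of a sufficiently large fixed length. This is a bi-Lipschitz map onto the shift of a primitive matrix $A$. Put $B(u,v)=1$ when the first letters of the words $u$ and $v$ have disjoint supports in $\{1,\dots,n\}$. A word with first letter $0^n$ is compatible in both directions with every word, so $B$ is primitive. The system defined by $A$ and $B$ is the image of $X^n$.
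\end{proof}

The constant $h_\Gamma/2$ approximates every entropy to within $h_\Gamma/2$. No algorithm has a smaller worst-case error.

\begin{corollary}\label{cor:alg}
Fix $\Gamma$ and $\kappa<h_\Gamma/2$. No algorithm approximates $h(\X_\Gamma^\Lambda)$ to within $\kappa$ for all mixing SFTs $\Lambda$ for which the system is nonempty and its entropy exists. The same holds for $\dim_H$ when $\kappa<\delta_\Gamma/2$. It is also undecidable whether $\X_\Gamma^\Lambda$ is empty.
\end{corollary}

\begin{proof}
In Theorem \ref{thm:sim} take $\A=\{0,1\}$, $D_0=\emptyset$ and $D_1=D$, with $\varepsilon$ so small that $h(D)>2\kappa$. Given a Turing machine, let $K=\{0^\infty\}$ if it halts and $K=\{0^\infty,1^\infty\}$ if it does not. An index of $K$, and hence $\Lambda$, can be computed from the machine. The entropy is $0$ in the first case and $h(D)$ in the second, so an approximation would decide the halting problem. The same argument applies to $\delta(D)$. For emptiness, omit the point $0^\infty$.
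\end{proof}

\begin{remark}
The lower bounds in \cite[Theorems 3.7, 3.12 and 3.13]{BHL} are obtained by writing $0$ on the unused sites. This is legitimate when $0$ may be placed next to any symbol, as in the golden mean shift. Theorem 3.13 of \cite{BHL} is stated for an arbitrary transition matrix and an arbitrary rule $x_kx_{Qk}\in\mathcal C$, and in that generality it needs an additional hypothesis. Indeed, its bounds would make the entropy exist and be computable. Our examples with $\Gamma=\{Q\}$ can be put in its form: recode by long words, name the words that begin with $0$ by even numbers and the others by odd numbers, and let $\mathcal C$ consist of the even numbers.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} concerns the whole class of mixing SFTs, and the shifts constructed here have long memory. It does not exclude formulas for special shifts such as the golden mean shift. For a fixed binary rule \eqref{eq:X0}, we have also not determined which triples $(\dim_H,\lh,\uh)$ occur simultaneously when $\dim_H\ge\frac12$.
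\end{remark}

\end{document}
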